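\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hO}{\widehat{\cO}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\bar{\fp}}}
\newcommand{\vp}{\varphi}
\newcommand{\Dcris}{\mathbb{D}_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\rig}{rig}
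\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Manin--Mumford for Selmer groups]{A Manin--Mumford theorem for Selmer groups over $\Zp^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Monsky's theorem on the zeros of Iwasawa functions at roots of unity to the unbounded vector-valued distributions produced by the $p$-adic regulator of a crystalline representation.

We deduce that, at a totally split odd prime $p$, the Bloch--Kato Selmer groups of the finite-order twists of a crystalline representation in any abelian $p$-adic Lie extension are governed by finitely many torsion cosets and by congruences on the conductor exponents. The Selmer dimension in the $n$-th layer of a $\Zp^d$-extension is therefore, for large $n$, exactly a polynomial in $p^n$ with periodic coefficients. There is no hypothesis on slopes, weights or cotorsion. For non-ordinary modular forms over imaginary quadratic fields we prove a corresponding result for central $L$-values.
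\end{abstract}

\maketitle

\section{Introduction}

This paper has two parts. Sections \ref{sect:local} and \ref{sect:zeros} determine where a distribution in several variables, built from $p$-adic regulator maps, can vanish at characters of finite order. Sections \ref{sect:global} and \ref{sect:imquad} apply this to Selmer groups and $L$-values.

We begin with the ordinary case. Let $p$ be an odd prime, $K$ a number field, and $K_\infty/K$ an abelian extension whose Galois group $G$ is a $p$-adic Lie group. Let $V$ be a representation of $\Gal(\overline{K}/K)$ over a finite extension $E$ of $\Qp$, unramified almost everywhere. For a character $\chi$ of $G$ of finite order, put
\[ s(\chi) = \dim H^1_f(K, V(\chi^{-1})). \]
If $V$ comes from an abelian variety with good ordinary reduction above $p$, the control theorems of Mazur and Greenberg \cite{mazur72, greenberg03} express $s(\chi)$ as the dimension of a fibre of a single finitely generated Iwasawa module. By a theorem of Monsky \cite{monsky81}, the function $s$ then jumps along finitely many \emph{torsion cosets}: translates of the groups of finite-order characters of torsion-free quotients of $G$.

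In the non-ordinary case the local conditions at $p$ are cut out by Perrin-Riou's regulator, which Loeffler and Zerbes \cite{LZ14} extended to two variables. Its values are unbounded, so Monsky's theorem does not apply. Indeed, an unbounded distribution on $\Zp$ can vanish on any prescribed Galois-stable set of finite-order characters and at no others. We show that the conclusion nevertheless survives for every crystalline representation, provided one allows congruence conditions on the exponents $c_v(\chi)$ of the conductor of $\chi$.

\begin{theorem}\label{thm:main}
Suppose that $p$ splits completely in $K$ and that $V$ is crystalline at every $v \mid p$. Let $N$ be the number of roots of unity in the group generated by the quotients $\alpha/\beta$, where $\alpha$ and $\beta$ are eigenvalues of Frobenius on one and the same $\Dcris(K_v, V)$.

Then $s$ is bounded, and each of its level sets is a finite Boolean combination of torsion cosets and sets $\{\chi : c_v(\chi) \equiv a \bmod N\}$ with $v \mid p$. In particular, if $N = 1$, torsion cosets alone suffice.
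\end{theorem}

A more precise version, which includes a semicontinuity statement, is Theorem \ref{thm:coset}. Summing over characters gives an exact growth formula, analogous to the polynomial periodicity of Betti numbers in abelian covers \cite{SA94}.

\begin{theorem}\label{thm:growth}
Suppose in addition that $G \cong \Zp^d$, and let $K_n$ be the fixed field of $G^{p^n}$. There are polynomials $R_a \in \QQ[X]$ of degree at most $d$, for $a \in \ZZ/N\ZZ$, such that
\[ \dim_E H^1_f(K_n, V) = R_{n \bmod N}(p^n) \qquad \text{for all large } n. \]
\end{theorem}

This applies, for instance, to the corank of the $p^\infty$-Selmer group of any abelian variety with good reduction above $p$.

The proof has three steps. First, twisting by a finite-order character changes the matrix of the regulator only by a matrix over the fraction field of the Iwasawa algebra. Second, Galois conjugation shows that the space of all relations holding on a sufficiently dense set of characters is invariant under these twists. The use of Galois conjugation to produce translations goes back to the proofs of the Manin--Mumford theorem for tori \cite{lang65}. Third, a deformation argument shows that the vanishing of an invariant space is unaffected when the Hodge filtration is moved by a connected group of powers of Frobenius. This is where the period $N$ comes from.

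In Section \ref{sect:imquad} we treat the main example of \cite{LZ14}, in any even weight. We call a torsion coset of dimension one a \emph{line}.

\begin{theorem}\label{thm:mf}
Let $K_\infty$ be the $\Zp^2$-extension of an imaginary quadratic field $K$ in which $p$ splits. Let $f$ be a newform of even weight $k$ and level prime to $p$, non-ordinary at $p$. Assume that the quotient of the roots of its Hecke polynomial at $p$ is not a root of unity. Let $V = V_f^*(1 - k/2)$.

Then each of the sets
\[ \{\chi : H^1_f(K, V(\chi^{-1})) \neq 0\}, \qquad \{\chi : L(f/K, \chi^{-1}, k/2) = 0\} \]
differs by a finite set from a finite union of lines. Moreover $\dim_E H^1_f(K_n, V) = ap^n + b$ for some integers $a, b$ and all large $n$.
\end{theorem}

For example, $f$ may be Ramanujan's $\Delta$, with $p = 3$, $5$ or $7$.

Earlier work at non-ordinary primes rests on signed Selmer groups, introduced by Kobayashi \cite{kobayashi03} and extended to $\Zp^2$-extensions by Kim \cite{kim14}. For elliptic curves with $a_p = 0$, Iovita and Pollack \cite[Proposition 7.1]{IP06} obtained a corank formula of period $2$ in $\Zp$-extensions, up to a bounded error. Lei and Sprung \cite{LS20} bounded ranks of elliptic curves over $\Zp^2$-extensions by $O(p^n)$. Lei and Ponsinet \cite{LP20} and Dion and Ray \cite{DR21} gave upper bounds for supersingular abelian varieties, under hypotheses which include the cotorsion of signed Selmer groups. We use the logarithm matrices of Lei, Loeffler and Zerbes \cite{LLZ10, LLZ11}, but no signed Selmer groups.

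Our results describe the shape of the jump loci and do not say which cosets occur. In particular we do not prove Mazur's growth number conjecture \cite[\S 18]{mazur84}, which predicts that the rank of an elliptic curve over $\QQ$ is bounded in every non-anticyclotomic $\Zp$-extension of an imaginary quadratic field.

\section{Setup and notation}

\subsection{Fields and characters}

Let $\breve{\QQ}_p$ be the completion of the maximal unramified extension of $\Qp$. Let $\Omega$ be an algebraic closure of $\breve{\QQ}_p$, and fix an embedding $E \subset \Omega$. The letter $L$ denotes a sufficiently large finite extension of $\breve{\QQ}_p$ in $\Omega$.

The cyclotomic character is written $\kappa$, and has Hodge--Tate weight $+1$. It identifies $\Gamma = \Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^\times = \Delta \times \Gamma_1$, where $\Delta = \mu_{p-1}$. We fix a topological generator $\gamma$ of $\Gamma_1 = 1 + p\Zp$.

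For a compact abelian $p$-adic Lie group $G$, let $X(G)$ be the group of characters $G \to \Omega^\times$ of finite order. A \emph{torsion coset of dimension $e$} is a set $\chi_0 X(\cG)$, where $\chi_0 \in X(G)$ and $\cG \cong \Zp^e$ is a quotient of $G$. The intersection of two torsion cosets is a finite union of torsion cosets. A subset of a torsion coset is \emph{thin} if it is covered by finitely many torsion cosets of smaller dimension.

\begin{lemma}\label{lem:thin}
A thin subset of $X(\cG)$ contains no coset of $X(\cG)[p^r]$, once $r$ is large enough.
\end{lemma}

\begin{proof}
Such a coset has $p^{re}$ elements, of which at most $p^{r(e-1)}$ lie in any one torsion coset of smaller dimension.
\end{proof}

\subsection{Iwasawa algebras and power series}

Let $\cG \cong \Zp^e$, with basis $g_1, \dots, g_e$. Let $\cH_L(\cG)$ be the ring of power series over $L$ in the $g_i - 1$ which converge on the open unit polydisc. Let $\Lambda_L(\cG)$ be the Noetherian subring of bounded series. We write $\cH(\cG)$ and $\Lambda(\cG)$ for the unions over all $L$, and put $\cK(\cG) = \Frac \Lambda(\cG)$.

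For $\theta \in X(\cG)$, the automorphism $\Tw_\theta$ of $\cH(\cG)$ is given by $(\Tw_\theta f)(\chi) = f(\chi\theta)$. Put $\hO = \Omega[[t_1, \dots, t_e]]$, with maximal ideal $\mathfrak{m}$. For $g = \prod g_i^{a_i}$ let $\ell_g = \sum a_i t_i$. Taylor expansion at $\chi \in X(\cG)$ is the ring homomorphism
\[ \ex_\chi : \cH(\cG) \to \hO, \qquad g \mapsto \chi(g) \exp(\ell_g). \]
It is injective, it makes $\hO$ flat over each $\Lambda_L(\cG)$, and
\begin{equation}\label{eq:extw}
\ex_\chi \circ \Tw_\theta = \ex_{\chi\theta}.
\end{equation}

\begin{theorem}[Monsky]\label{thm:monsky}
The zeros in $X(\cG)$ of a non-zero $f \in \Lambda(\cG)$ form a thin set.
\end{theorem}

\begin{proof}
For coefficients in $\Qp$ this is proved in \cite[\S 2]{monsky81}. In general, taking a norm, we may assume the coefficients lie in $\breve{\QQ}_p$. Choose a continuous $\Qp$-linear form $\lambda$ on $\breve{\QQ}_p$ with $\lambda(f) \neq 0$. Since $\breve{\QQ}_p(\chi) = \breve{\QQ}_p \otimes_{\Qp} \Qp(\chi)$, every zero $\chi$ of $f$ is a zero of $\lambda(f)$.
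\end{proof}

\subsection{Wach modules}\label{sect:wach}

Let $V$ be an $E$-linear crystalline representation of $\Gal(\overline{\QQ}_p/\Qp)$ of dimension $m$, with Hodge--Tate weights $\geq 0$, and let $D = \Dcris(V)$. Let $\BB^+_{\rig}$ be the ring of power series in $\pi$ over $E$ converging on the open unit disc, with its usual operators $\vp$, $\psi$ and action of $\Gamma$. Let $\BB^+$ be the subring of bounded series.

The Wach module $\NN = \NN(V)$ of \cite{berger04} is a free $\BB^+$-submodule of $\BB^+_{\rig} \otimes D$ of rank $m$, stable under $\Gamma$. Write $\NN_{\rig}$ for its $\BB^+_{\rig}$-span, and $(\vp^r)^*\NN$ for the $\BB^+$-span of $\vp^r(\NN)$. We use the following facts.
\begin{enumerate}[(W1)]
\item We have $\NN \subseteq \vp^*\NN \subseteq (\vp^2)^*\NN \subseteq \cdots$, with finite-dimensional quotients \cite[\S 1]{LLZ11}.
\item The module $(\vp^*\NN)^{\psi=0}$ is free of rank $m$ over $\Lambda_E(\Gamma)$ \cite[\S 3]{LLZ10}.
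\item An element $y$ of $\BB^+_{\rig} \otimes D$ lies in $\NN_{\rig}$ if and only if the coefficient of $t^i$ in $y(\zeta \exp(t) - 1)$ lies in $\Omega \otimes \vp^n \Fil^{-i} D$, for all $i \geq 0$ and all $\zeta$ of order $p^n$ with $n \geq 1$.
\end{enumerate}
In (W3), the conditions hold on $\NN$ because $\vp^{-n}$ maps $\NN$ into $\BB^+_{\mathrm{dR}} \otimes V$ for $n \geq 1$. The module they define has determinant $(\log(1+\pi)/\pi)^h$, where $h$ is the sum of the Hodge--Tate weights, and so does $\NN_{\rig}$ \cite[\S III]{berger04}.

The Mellin transform $\mu \mapsto \int (1+\pi)^x \, d\mu(x)$ identifies $D$-valued distributions on $\Gamma$ with $(\BB^+_{\rig} \otimes D)^{\psi=0}$. Choosing bases of $(\vp^*\NN)^{\psi=0}$ and of $D$, we obtain an $m \times m$ matrix $\mathbf{M}$ of distributions on $\Gamma$.

\subsection{The two-variable regulator}\label{sect:reg}

Let $F_\infty/\Qp$ be an infinite unramified $p$-adic Lie extension, and let $G_0 = \Gal(F_\infty(\mu_{p^\infty})/\Qp)$. The inertia subgroup of $G_0$ is $\Gamma$. Write $H^1_{\Iw}(V)$ for the Iwasawa cohomology of this tower.

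For $V$ as in \S\ref{sect:wach}, Loeffler and Zerbes define a regulator $\cL_V$ on $H^1_{\Iw}(V)$, whose values are $\Omega \otimes D$-valued distributions on $G_0$. We need two of its properties.
\begin{enumerate}[(R1)]
\item $\cL_V = \mathbf{M} \cdot \Col$ for a $\Lambda_E(G_0)$-linear map $\Col : H^1_{\Iw}(V) \to \Lambda_L(G_0)^m$ \cite[Definition 4.6, Proposition 4.10]{LZ14}.
\item Let $\omega$ be a finite-order character times $\kappa^j$, with $j \geq 0$. Suppose that neither $1$ nor $p^{-1}$ is an eigenvalue of $\vp$ on $\Dcris(V(\omega^{-1}))$. Let $x_\omega$ be the image of $x$ in $H^1(\Qp, V(\omega^{-1}))$. Then $\cL_V(x)(\omega)$ is the image of $\exp^*(x_\omega)$ under an injective linear map independent of $x$ \cite[Theorem 4.15]{LZ14}.
\end{enumerate}

\section{Local theory: logarithm matrices}\label{sect:local}

\subsection{Two properties of the regulator matrix}

\begin{definition}
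A \emph{logarithm matrix} is an $m \times m$ matrix $M$ over $\cH(\Gamma_1)$ with non-zero determinant, together with $\vp \in \GL_m(\Omega)$ and a subspace $F \subseteq \Omega^m$, such that:
\begin{enumerate}[{\rm (L1)}]
\item $M^{-1} \Tw_\theta(M) \in \GL_m(\cK(\Gamma_1))$ for every $\theta \in X(\Gamma_1)$;
\item if $\theta$ has order $p^n$ with $n \geq 1$, the columns of $\ex_\theta(M)$ generate the $\Omega[[t]]$-module $\vp^n F + t\,\Omega[[t]]^m$.
\end{enumerate}
\end{definition}

We may multiply $\vp$ by any non-zero scalar. The identity matrix is a logarithm matrix, with $\vp = 1$ and $F = \Omega^m$.

\begin{proposition}\label{prop:logmatrix}
Let $V$ be as in \S\ref{sect:wach}, let $\eta$ be a character of $\Delta$, and let $j \geq 0$. Define a matrix $M$ over $\cH(\Gamma_1)$ by $M(\theta) = \mathbf{M}(\kappa^j \eta \theta)$ for all continuous characters $\theta$ of $\Gamma_1$. Then $M$ is a logarithm matrix, for the Frobenius $\vp$ of $D$ and $F = \Omega \otimes \vp \Fil^{-j} D$.
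\end{proposition}

\begin{proof}
We begin with (L2). The module $\vp^*\NN_{\rig}$ is defined by the conditions of (W3) with $n \geq 2$. For the Mellin transform of $\mu$, the coefficient in question is $\frac{1}{i!}\int x^i \zeta^x \, d\mu(x)$.

As $\zeta$ runs over the roots of unity of order $p^n$, the functions $x \mapsto \zeta^x$ span the space of functions on $(\ZZ/p^n\ZZ)^\times$ with sum zero on each residue class modulo $p^{n-1}$. The characters of conductor $p^n$ span the same space. Hence $(\vp^*\NN_{\rig})^{\psi=0}$ consists of those $\mu$ for which
\begin{equation}\label{eq:conditions}
\mu(\kappa^i \omega) \in \Omega \otimes \vp^n \Fil^{-i} D \quad \text{for all } i \geq 0 \text{ and all } \omega \text{ of conductor } p^n,\ n \geq 2.
\end{equation}
The conditions are empty for large $i$, so they are imposed at a discrete set of points. Thus the completion of this module at any point is cut out by the condition at that point, if there is one.

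Now $\BB^+$ is dense in $\BB^+_{\rig}$, and $1 - \vp\psi$ is a continuous projector preserving $\vp^*\NN$. So $(\vp^*\NN)^{\psi=0}$ is dense in $(\vp^*\NN_{\rig})^{\psi=0}$, and the two modules have the same finite jets at every point. By Nakayama's lemma they generate the same completions. A character of $\Gamma_1$ of order $p^n > 1$ has conductor $p^{n+1}$, so (L2) follows. In particular $\det M \neq 0$.

For (L1), note that $\Tw_\theta$ multiplies a distribution by a locally constant function. It is therefore a linear combination of the operators $\mathrm{Res}_a$ of restriction to $a + p^r\Zp$, for some $r \geq 1$. As in \cite{colmez10}, these are the projectors of the decomposition
\[ \BB^+_{\rig} \otimes D = \bigoplus_{a=0}^{p^r - 1} (1+\pi)^a \vp^r(\BB^+_{\rig} \otimes D), \]
so they preserve $(\vp^r)^*\NN$. By (W1) there is a non-zero polynomial $Q$ such that $Q(\gamma)$ kills $(\vp^r)^*\NN/\vp^*\NN$. Then $Q(\gamma) \circ \mathrm{Res}_a$ preserves $(\vp^*\NN)^{\psi=0}$. This gives (L1).
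\end{proof}

\subsection{The Bloch--Kato condition}

Now let $V$ be crystalline with arbitrary weights. Call $\omega \in X(G_0)$ \emph{regular} if neither $1$ nor $p^{-1}$ is an eigenvalue of $\vp$ on $\Dcris(V(\omega^{-1}))$. Every ramified character is regular, and so are all but finitely many unramified ones.

For regular $\omega$, the groups $H^0$ and $H^2$ of $V(\omega^{-1})$ vanish, so $H^1(\Qp, V(\omega^{-1}))$ is the fibre of $H^1_{\Iw}(V)$ at $\omega$. Moreover $H^1_f = H^1_g = \ker(\exp^*)$, by \cite[\S 3]{BK90}.

\begin{proposition}\label{prop:localcond}
There are a $\Lambda_E(G_0)$-linear map $\Col : H^1_{\Iw}(V) \to \Lambda_L(G_0)^m$ and logarithm matrices $M_\eta$, indexed by the characters $\eta$ of $\Delta$, such that for every regular $\omega$
\[ H^1_f(\Qp, V(\omega^{-1})) = \ker\bigl( M_{\omega|_\Delta}(\omega|_{\Gamma_1}) \circ \Col_\omega \bigr). \]
Here $\Col_\omega$ is the fibre of $\Col$ at $\omega$. The operator $\vp$ attached to each $M_\eta$ is the Frobenius of $\Dcris(V)$.
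\end{proposition}

\begin{proof}
Choose $j \geq 0$ such that $V(j)$ has non-negative weights. Apply (R1), (R2) and Proposition \ref{prop:logmatrix} to $V(j)$ at the character $\kappa^j\omega$, and twist $\Col$ back by $\kappa^j$. Twisting changes the Frobenius only by a scalar.
\end{proof}

\section{Zeros at characters of finite order}\label{sect:zeros}

\subsection{Statement of the result}

Let $\cG \cong \Zp^e$ with $e \geq 1$. In this section we omit $\cG$ from the notation $X$, $\Lambda$, $\cK$, $\cH$.

Fix finitely many logarithm matrices $(M_i, \vp_i, F_i)$, of sizes $m_i$, and elements $\gamma_i \neq 1$ of $\cG$. The $\gamma_i$ may satisfy arbitrary relations. Let $M_i(\gamma_i)$ be the matrix over $\cH$ obtained by substituting $\gamma_i$ for $\gamma$. Fix $k \geq 1$, and put
\[ m = \sum m_i, \qquad M = \diag(M_i(\gamma_i)), \qquad \mathbf{V} = (\Omega^m)^{\otimes k}, \qquad \cN = M^{\otimes k}(\Lambda \otimes \mathbf{V}). \]
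Thus $\cN$ is a free $\Lambda$-submodule of $\cH \otimes \mathbf{V}$. By (L1), the space $\cK\cN$ is stable under every $\Tw_\theta$.

For $\chi \in X$, let $p^{n_i(\chi)}$ be the order of $\chi(\gamma_i)$, and write $n(\chi) = (n_i(\chi))_i$. For any bound, the characters with some $n_i(\chi)$ below that bound form a thin set. Let $X^\circ$ be the set where all $n_i \geq 1$.

Choose $N \geq 1$ such that the Zariski closure of the group generated by $\diag(\vp_i)^N$ is connected. For a tuple $\nu$ of residues modulo $N$, put
\[ X_\nu = \{ \chi \in X^\circ : n(\chi) \equiv \nu \bmod N \}. \]

\begin{theorem}\label{thm:zeros}
Let $y \in \cN$. For each $\nu$, either the zeros of $y$ in $X_\nu$ form a thin set, or $y(\chi) = 0$ for every $\chi \in X_\nu$ with all $n_i(\chi)$ sufficiently large.
\end{theorem}

The theorem concerns the vanishing of the whole vector $y(\chi)$, and not that of a single coordinate. Its proof occupies the rest of this section.

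\subsection{Subspaces and their zeros}

For a $\cK$-subspace $\cJ$ of $\cK\cN$, put
\[ Z(\cJ) = \{ \chi \in X^\circ : y(\chi) = 0 \text{ for all } y \in \cJ \cap \cN \}. \]
Let $\cJ_\chi$ be the span of $\ex_\chi(\cJ)$ over $\Frac \hO$. By (L2), for $\chi \in X^\circ$ the columns of $\ex_\chi(M)$ generate
\begin{equation}\label{eq:lattice}
\mathcal{M}_{n(\chi)} = \bigoplus_i \bigl( \hO \cdot \vp_i^{n_i(\chi)} F_i + \ell_{\gamma_i} \hO^{m_i} \bigr) \subseteq \hO^m.
\end{equation}

\begin{lemma}\label{lem:Z}
Let $\cJ$ be a $\cK$-subspace of $\cK\cN$.
\begin{enumerate}[{\rm (i)}]
\item The $\Lambda$-module $\cJ \cap \cN$ is finitely generated. The set $Z(\cJ)$ is stable under $\chi \mapsto \chi^a$ for all $a$ in an open subgroup of $\Zp^\times$.
\item Suppose that $\Tw_\theta \cJ = \cJ$, that $\chi \in Z(\cJ)$, and that $n(\chi\theta) = n(\chi)$. Then $\chi\theta \in Z(\cJ)$.
\end{enumerate}
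\end{lemma}

\begin{proof}
Choose $L$ over which $M$ and $\cJ$ are defined. Then $\cJ \cap \cN$ is obtained by extension of scalars from a submodule $J_L$ of the finite free $\Lambda_L$-module $\cN_L$, so it is finitely generated. For $y \in J_L$ and $\sigma \in \Gal(\Omega/L)$ we have $\sigma(y(\chi)) = y(\chi^{\kappa(\sigma)})$. Since $\kappa(\Gal(\Omega/L))$ is open, this proves (i).

The quotient $\cN_L/J_L$ is torsion-free, so it embeds in a free module. It therefore stays torsion-free after the flat base change $\ex_\chi$. Hence the $\hO$-span of $\ex_\chi(J_L)$ is $\cJ_\chi \cap \mathcal{M}_{n(\chi)}^{\otimes k}$, and
\[ \chi \in Z(\cJ) \iff \cJ_\chi \cap \mathcal{M}_{n(\chi)}^{\otimes k} \subseteq \mathfrak{m} \otimes \mathbf{V}. \]
Under the hypotheses of (ii) we have $\cJ_{\chi\theta} = \cJ_\chi$ by \eqref{eq:extw}. So the right-hand side is the same for $\chi$ and $\chi\theta$.
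\end{proof}

\subsection{Invariance under twisting}

We call $\cJ$ \emph{invariant} if $\Tw_\theta \cJ = \cJ$ for all $\theta \in X$.

\begin{proposition}\label{prop:invariance}
Suppose that $y \in \cN$ vanishes on a set $S \subseteq X$ which is not thin. Then $y$ lies in an invariant subspace $\cJ$ such that $Z(\cJ) \cap S$ is not thin.
\end{proposition}

\begin{proof}
Choose an ultrafilter $\cU$ on $X$ which contains $S$ and contains no thin set. In this proof, ``almost all'' refers to $\cU$. Let $J$ be the module of elements of $\cN$ which vanish at almost all $\chi$, and let $\cJ = \cK J$. Then $y \in \cJ$. By Theorem \ref{thm:monsky} we have $\cJ \cap \cN = J$. Since $J$ is finitely generated, $Z(\cJ) \in \cU$, and so $Z(\cJ) \cap S$ is not thin.

It remains to prove invariance. Let $Y$ be the largest divisible subgroup of $\{\theta : \Tw_\theta \cJ = \cJ\}$, and suppose that $Y \neq X$. Write $X = Y \times Y'$. For $\chi \in X$, let $\chi'$ be its component in $Y'$, and let $p^{h(\chi)}$ be the order of $\chi'$. The function $h$ is bounded only on thin sets, so it tends to infinity along $\cU$. The same holds for each $n_i$.

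Fix $r \geq 1$. The character $(\chi')^{p^{h(\chi) - r}}$ has order exactly $p^r$, so it takes a single value $\eta_r \in Y'$ for almost all $\chi$. We have $\eta_{r+1}^p = \eta_r$.

Put $a = 1 + p^{h(\chi) - r}$. For almost all $\chi$ we have
\[ \chi^a \in Z(\cJ), \qquad \chi^a \in \chi\eta_r Y, \qquad n(\chi^a) = n(\chi) = n(\chi\eta_r). \]
The first assertion is Lemma \ref{lem:Z}(i), and the last equality holds as soon as all $n_i(\chi) > r$. Lemma \ref{lem:Z}(ii) now gives $\chi\eta_r \in Z(\cJ)$ for almost all $\chi$.

Let $y' \in J$. We have shown that $\Tw_{\eta_r} y'$ vanishes at almost all $\chi$. By (L1), some non-zero $\Lambda$-multiple of it lies in $\cN$, and hence in $J$. So $\Tw_{\eta_r} \cJ \subseteq \cJ$, and equality holds since the dimensions agree. Thus $Y$ and the $\eta_r$ generate a larger divisible group stabilising $\cJ$, which is a contradiction.
\end{proof}

\subsection{Rigidity in the conductor}

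For invariant $\cJ$, Lemma \ref{lem:Z} shows that membership of $Z(\cJ)$ depends only on $n(\chi)$. We now compare different values of $n(\chi)$.

Let $\cJ$ be invariant, of dimension $r$. Let $\Gr$ be the Grassmannian of $r$-planes in $\mathbf{V}$, with its action of $\GL_m$, and consider the point
\[ x = (M^{\otimes k})^{-1}\cJ \in \Gr(\cK). \]

\begin{lemma}\label{lem:orbit}
There are $x_0 \in \Gr(\Omega)$ and a non-zero $f \in \Lambda$ such that $x$ extends to a morphism from $\Spec \Lambda[1/f]$ to the orbit $\mathbf{O} = \GL_m \cdot x_0$.
\end{lemma}

\begin{proof}
The subfield of $\cK$ fixed by all twists is $\Omega$. Indeed, suppose that $f_1/f_2$ is fixed, and choose $\chi$ with $f_2(\chi) \neq 0$. Then $f_2(\chi) f_1 - f_1(\chi) f_2$ vanishes on all of $X$, so it is zero.

Let $\mathbf{Z}$ be the smallest closed $\GL_m$-stable subvariety of $\Gr$ over $\Omega$ which contains $x$. It is irreducible. By Rosenlicht's theorem \cite{rosenlicht63}, it has a dense stable open subset admitting a morphism to a variety whose fibres are the orbits. By minimality, $x$ lies in this open subset.

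Invariance and (L1) give $\Tw_\theta x \in \GL_m(\cK) \cdot x$. So the image of $x$ in the quotient is fixed by all twists, and is therefore an $\Omega$-point. Thus $x \in \mathbf{O}(\cK)$ for some orbit $\mathbf{O}$, and it remains only to clear denominators.
\end{proof}

\begin{proposition}\label{prop:rigidity}
For each $\nu$, one of the sets $X_\nu \cap Z(\cJ)$ and $X_\nu \setminus Z(\cJ)$ is thin.
\end{proposition}

\begin{proof}
We may assume that $X_\nu$ contains some character $\chi_1$. The space $\widehat{\cJ} = \cJ_\chi$ is independent of $\chi$.

\emph{Step 1: a connected family of lattices.} Group the indices $i$ into classes $c$, putting two indices in the same class if their linear forms $\ell_{\gamma_i}$ are proportional. Let $\ell_c$ be one of the forms in class $c$. Within a class, the functions $n_i$ differ by constants on $X^\circ$.

Let $\vp_c = \diag(\vp_i)_{i \in c}$, and let $\cT_c$ be the Zariski closure of the group generated by $\vp_c^N$. Then $\cT = \prod_c \cT_c$ is a connected subgroup of $\GL_m$. For $\chi \in X_\nu$, the element
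\[ g(\chi) = \diag\bigl(\vp_i^{\,n_i(\chi) - n_i(\chi_1)}\bigr) \]
lies in $\cT(\Omega)$. On the integral scheme $\mathcal{S} = \Spec \hO \times \cT$, consider the matrix
\[ b(g) = g \cdot \ex_{\chi_1}(M). \]
By \eqref{eq:lattice} we have
\begin{equation}\label{eq:frame}
\ex_\chi(M) \in b(g(\chi)) \cdot \GL_m(\hO) \qquad (\chi \in X_\nu).
\end{equation}
The block of $b$ belonging to $c$ is invertible away from $\ell_c = 0$.

\emph{Step 2: extending $\widehat{\cJ}$ over the family.} Let $\rho$ be the representation of $\GL_m$ on $\bigwedge^r \mathbf{V}$. Let $P \in \hO \otimes \bigwedge^r \mathbf{V}$ be a Pl\"ucker vector for $\widehat{\cJ}$ whose coordinates have no common factor. Multiply $\rho(b)^{-1}P$ by powers of the $\ell_c$ to obtain a vector $z$ which is regular on $\mathcal{S}$ and divisible by no $\ell_c$. Where $z$ does not vanish, it defines a morphism $\tilde{x}$ to $\Gr$ extending $(b^{\otimes k})^{-1}\widehat{\cJ}$.

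For $g \in \cT(\Omega)$, the only primes of $\hO$ which can divide $z(g)$ are the $\ell_c$. Whether $\ell_c$ divides $z(g)$ depends only on the component $g_c$, because the other blocks of $b$ are invertible at $\ell_c$. It happens only for $g_c$ in a proper closed subset of $\cT_c$.

Such a subset contains $\vp_c^{Na}$ for only finitely many $a \in \ZZ$. Otherwise, by the Skolem--Mahler--Lech theorem \cite{lech53}, some non-zero regular function on $\cT_c$ would vanish along an arithmetic progression of $a$. But the powers in a progression are Zariski dense, since $\cT_c$ is connected.

Call $\chi \in X_\nu$ \emph{general} if $f(\chi) \neq 0$, with $f$ as in Lemma \ref{lem:orbit}, and the coordinates of $z(g(\chi))$ have no common factor. We have shown that the remaining characters form a thin set.

Let $\chi$ be general. Since $x$ is regular at $\chi$, \eqref{eq:frame} shows that the line spanned by $z(g(\chi))$ over $\Frac\hO$ contains an integral vector which is non-zero modulo $\mathfrak{m}$. As $\hO$ is factorial, $z(g(\chi))$ is a unit multiple of this vector. So $\tilde{x}$ is defined at $(0, g(\chi))$, and its value there lies in $\mathbf{O}$.

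Let $\cT^\circ$ be the open set of $g \in \cT$ with $z(0, g) \neq 0$. On $\cT^\circ$ we have a map of vector bundles
\[ \varepsilon_g = b(0, g)^{\otimes k} : \tilde{x}(0, g) \to \mathbf{V}. \]
By \eqref{eq:frame}, a general $\chi$ lies in $Z(\cJ)$ if and only if $\varepsilon$ vanishes at $g(\chi)$. Since $\cT^\circ$ is integral, it suffices to prove the following claim: if $\chi$ is general and $\varepsilon$ vanishes at $g(\chi)$, then $\varepsilon$ vanishes on the formal neighbourhood of $g(\chi)$.

\emph{Step 3: a connection.} Let $A$ be the completed local ring of $\cT$ at $g(\chi)$, a power series ring over $\Omega$. The completed local ring of $\mathcal{S}$ at $(0, g(\chi))$ is $A' = A[[t_1, \dots, t_e]]$.

The morphism $\tilde{x} : \Spec A' \to \Gr$ sends the closed point into $\mathbf{O}$, by Step 2. At the generic point it is a translate of $\ex_\chi(x)$, so it sends this point into $\mathbf{O}$ too. As $\mathbf{O}$ is locally closed, $\tilde{x}$ factors through $\mathbf{O}$. The map $\GL_m \to \mathbf{O}$ is smooth, so $\tilde{x} = h \cdot x_0$ for some $h \in \GL_m(A')$. Put $b' = bh$. Then $(b')^{\otimes k} x_0$ and $\widehat{\cJ}$ have the same span over $\Frac A'$.

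Let $\partial$ be one of the coordinate derivations of $A$. It kills $\hO$, so it preserves the span of $\widehat{\cJ}$. Consequently
\[ \xi = (b')^{-1} \partial b', \]
acting on $\mathbf{V}$ as an element of the Lie algebra of $\GL_m$, preserves the span of $x_0$.

The only denominators in $\xi$ are powers of the $\ell_c$. Choose $a \in \Omega^e$ with $\ell_c(a) \neq 0$ for all $c$, and substitute $t_j = a_j\tau$. Then $\xi$ becomes a Laurent series $\sum \xi_j \tau^j$, and every coefficient $\xi_j$ preserves $A \otimes x_0$.

After this substitution, the columns of $b'$ generate $\mathbf{F} + \tau A[[\tau]]^m$ for a direct summand $\mathbf{F}$ of $A^m$. So the kernel $W$ of $b'|_{\tau=0}$ is a direct summand of $A^m$, and
\[ (b')^{-1}\bigl(\tau A[[\tau]]^m\bigr) = W + \tau A[[\tau]]^m. \]
For $w \in W$ we have $b'w \in \tau A[[\tau]]^m$. Differentiating gives
\[ b'(\partial w + \xi w) = \partial(b'w) \in \tau A[[\tau]]^m. \]
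Hence $\partial w + \xi w \in W + \tau A[[\tau]]^m$. Taking the coefficient of $\tau^0$, we find $\partial w + \xi_0 w \in W$.

Thus the operator $\partial + \xi_0$ preserves both $W$ and $A \otimes x_0$, and it commutes with the natural map of free $A$-modules
\[ A \otimes x_0 \to (A^m/W)^{\otimes k}. \]
The ideal generated by the matrix entries of this map is therefore stable under every $\partial$. In characteristic zero, such an ideal is $0$ or $A$. Under the isomorphism $A^m/W \cong \mathbf{F}$, the map is $\varepsilon$. So if $\varepsilon$ vanishes at the closed point, it vanishes over $A$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Suppose that the zeros of $y$ in $X_\nu$ are not thin. By Propositions \ref{prop:invariance} and \ref{prop:rigidity}, $y$ lies in an invariant subspace $\cJ$ for which $X_\nu \setminus Z(\cJ)$ is thin. Choose $r$ for this thin set as in Lemma \ref{lem:thin}.

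If $\chi \in X_\nu$ has all $n_i(\chi) > r$, then $n$ is constant on $\chi X[p^r]$, and this coset meets $Z(\cJ)$. So $\chi \in Z(\cJ)$ by Lemma \ref{lem:Z}(ii).
\end{proof}

\section{Selmer groups for extensions of number fields}\label{sect:global}

Let $K_\infty/K$, $V$ and $N$ be as in Theorem \ref{thm:main}. Let $S$ be a finite set of places containing those above $p$ and $\infty$, and those ramified in $V$ or $K_\infty$. For $v \mid p$, let $\gamma_v \in G$ be the image of $\gamma$ under the map from $\Gamma$ onto the inertia group at $v$.

\subsection{A matrix for the Selmer group}

Fix a torsion coset $C = \chi_0 X(\cG)$ of positive dimension, and write its elements as $\chi = \chi_0\chi'$. Let $\bar{g}$ denote the image in $\cG$ of $g \in G$, and put
\[ \Sigma = \{ v \mid p : \bar\gamma_v \neq 1 \}. \]
This set is non-empty, since every $\Zp$-extension ramifies above $p$. We say that $\chi$ is \emph{sufficiently ramified} if $c_v(\chi)$ exceeds a suitable bound, depending only on $V$ and $C$, for all $v \in \Sigma$.

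Say that a finite place $v \in S$ \emph{moves} if the local component $\chi_v$ is not constant on $C$. The fibres of $\chi \mapsto \chi_v$ are then thin. Call $\chi \in C$ \emph{good} if, for every moving $v$, the groups $H^0$ and $H^2$ of $V(\chi^{-1})$ over $K_v$ vanish, and $\chi_v$ is regular in case $v \mid p$. This excludes finitely many $\chi_v$ for each $v$. So every $\chi$ outside a thin set is good and sufficiently ramified.

\begin{proposition}\label{prop:matrix}
There are logarithm matrices $M_v$ for $v \in \Sigma$, with operators $\vp_v$ the Frobenius of $\Dcris(K_v, V)$, and finitely many non-zero $f \in \Lambda(\cG)$ having no common zero at a good character, with the following property.

For each $f$ there are matrices $B_0$ and $B_v$ over $\Lambda(\cG)$, with the same number of columns, such that
\[ H^1_f(K, V(\chi^{-1})) \cong \ker B_0(\chi') \cap \bigcap_{v \in \Sigma} \ker\bigl(M_v(\bar\gamma_v) B_v\bigr)(\chi') \]
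for all good, sufficiently ramified $\chi$ with $f(\chi') \neq 0$. Here the left-hand side is taken with coefficients in $\Omega$.
\end{proposition}

\begin{proof}
The global Iwasawa cohomology of $V$ with ramification in $S$, and its local analogues, are computed by perfect complexes which commute with derived base change \cite[Proposition 1.6.5]{FK06}. Base change them along the map $\Lambda_E(G) \to \Lambda_L(\cG)$ given by $g \mapsto \chi_0(g)\bar{g}$.

Consider the open subset of $\Spec \Lambda_L(\cG)$ where the fibres of the local complexes at moving places have no cohomology in degrees $0$ and $2$. It contains the good characters. On it, the fibres of the global complex have cohomology only in degrees $1$ and $2$. So we may cover it by finitely many sets $\Spec R$, with $R = \Lambda_L(\cG)[1/f]$, over which the global complex is represented by a map $P^1 \to P^2$ of finite free modules.

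The global $H^1$ at $\chi$ is the kernel of the fibre of this map. We now impose the local condition at each finite $v \in S$.
\begin{enumerate}[(a)]
\item If $v$ does not move, the local complex is obtained from a complex of $L$-vector spaces by extension of scalars. The local condition is the kernel of a constant map, and is therefore given by an $R$-linear map from $P^1$ to a free module.
\item If $v \nmid p$ moves, then $H^1(K_v, V(\chi^{-1})) = 0$ for good $\chi$, by the Euler characteristic formula. There is no condition.
\item If $v \mid p$ moves, choose $G_0$ as in \S\ref{sect:reg}, such that the map from the local Galois group to $G$ factors through $G_0$. On an open set containing the image of $\Spec R$, the Iwasawa complex over $\Lambda_E(G_0)$ is a vector bundle in degree $1$. Hence the local complex over $R$ is $H^1_{\Iw}(V) \otimes R$, placed in degree $1$. Composing localisation with the map $\Col$ of Proposition \ref{prop:localcond} gives a map $B_v$ from $P^1$ to a free module. The local condition is the kernel of $M_v(\chi_0(\gamma_v)\bar\gamma_v) B_v$, where $M_v = M_\eta$ and $\eta$ is the restriction of $\chi_{0,v}$ to $\Delta$.
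\end{enumerate}

In case (c), if $v \notin \Sigma$, the first factor is a constant matrix. If $v \in \Sigma$, then by (L1) it is $M_v(\bar\gamma_v)$ times a matrix whose entries are quotients of bounded series in $\bar\gamma_v - 1$. We absorb this matrix into $B_v$. A non-zero bounded series in one variable has finitely many zeros, so the denominators do not vanish at sufficiently ramified characters.

Finally, collect $P^1 \to P^2$ and the conditions at $v \notin \Sigma$ into one matrix $B_0$, and clear all denominators.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:coset}
For $\nu \in (\ZZ/N\ZZ)^\Sigma$, let $C_\nu$ be the set of $\chi \in C$ with $c_v(\chi) \equiv \nu_v \bmod N$ for all $v \in \Sigma$. If $C_\nu$ is not thin, there is an integer $s_{C,\nu}$ such that:
\begin{enumerate}[{\rm (i)}]
\item $s(\chi) = s_{C,\nu}$ for all $\chi \in C_\nu$ outside a thin subset of $C$;
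\item $s(\chi) \geq s_{C,\nu}$ for every good, sufficiently ramified $\chi \in C_\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale each $\vp_v$ so that $1$ is an eigenvalue. The number of components of the Zariski closure of the group generated by $\diag(\vp_v)$ is the number of roots of unity in the group generated by its eigenvalues. This number divides $N$.

We apply Section \ref{sect:zeros} to the $M_v(\bar\gamma_v)$, together with an identity block attached to any one of the $\bar\gamma_v$. For sufficiently ramified $\chi$ we have $c_v(\chi) = n_v(\chi') + 1$.

Fix one of the elements $f$ of Proposition \ref{prop:matrix}. Stack $B_0$ and the $M_v(\bar\gamma_v)B_v$ into a single matrix $MB$. This matrix has rank less than $k$ at $\chi'$ if and only if all wedge products of $k$ of its columns vanish there. Viewed as antisymmetric tensors, these finitely many wedge products lie in $\cN$.

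By Theorem \ref{thm:zeros}, the rank is therefore constant on $C_\nu$ outside a thin set, and is at most this constant at every sufficiently ramified $\chi \in C_\nu$. Since the zeros of $f$ are thin, this proves (i). It also proves (ii) for the characters with $f(\chi') \neq 0$. The integer $s_{C,\nu}$ is determined by (i), so it does not depend on $f$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $X(G)$ is a finite union of torsion cosets. We prove the assertion for the restriction of $s$ to a torsion coset $C$, by induction on its dimension. Dimension $0$ is trivial. Otherwise, by Theorem \ref{thm:coset}(i), $s$ is a function of the $c_v \bmod N$ outside finitely many torsion cosets of smaller dimension. The induction hypothesis applies to these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Shapiro's lemma, $\dim_E H^1_f(K_n, V)$ is the sum of $s(\chi)$ over the characters with $\chi^{p^n} = 1$. Apply Proposition \ref{prop:count} to each level set of $s$.
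\end{proof}

\begin{remark}
Let $K'/K$ be a finite extension which is unramified above $p$ and linearly disjoint from $K_\infty$. Induction from $K'$ to $K$ preserves crystallinity, so both theorems extend to the tower $K'K_\infty/K'$, with $N$ computed from the induced representation.
\end{remark}

\begin{remark}
By (R1), Theorem \ref{thm:zeros} also applies to the distributions $\cL_V(c_1) \wedge \dots \wedge \cL_V(c_r)$ attached to global Iwasawa cohomology classes in \cite[\S 5.2]{LZ14}. So whenever a vector-valued $p$-adic $L$-function comes from a zeta element in the way conjectured there, its finite-order zeros have the shape described in Theorem \ref{thm:main}.
\end{remark}

\section{Imaginary quadratic fields}\label{sect:imquad}

\subsection{Setup}

We keep the hypotheses of Theorem \ref{thm:mf}, with non-ordinarity taken with respect to a fixed embedding $\overline{\QQ} \subset \Omega$. From now on $k$ denotes the weight of $f$. Write $(p) = \fp\fpb$. The elements $\gamma_\fp$ and $\gamma_\fpb$ are a basis of an open subgroup $H$ of $G \cong \Zp^2$.

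The roots $\alpha, \beta$ of the Hecke polynomial have valuations strictly between $0$ and $k-1$, with sum $k-1$. Our assumption on $\alpha/\beta$ gives $N = 1$ and $\alpha \neq \beta$.

By Rohrlich's theorem \cite{rohrlich88}, applied to $f$ and to its twist by the quadratic character of $K$, we have
\begin{equation}\label{eq:rohrlich}
L(f/K, \chi^{-1}, k/2) \neq 0
\end{equation}
for all but finitely many finite-order characters $\chi$ of the cyclotomic $\Zp$-extension of $K$. These characters become arbitrarily ramified at both $\fp$ and $\fpb$.

\subsection{Example 1: Selmer groups of modular forms}

Since $V$ is pure of weight $-1$, every finite-order character is good. By Kato's theorem \cite[Theorem 14.2]{kato04} and \eqref{eq:rohrlich}, we have $s(\chi) = 0$ for all but finitely many cyclotomic $\chi$.

Theorem \ref{thm:coset}, applied to $C = X(G)$, therefore shows that $s$ vanishes outside finitely many lines and points. Applied to a line, it shows that $s$ is constant there outside a finite set.

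For large $n$, a line contains exactly $p^n$ characters killed by $p^n$, and distinct lines have finite intersection. This proves the assertions of Theorem \ref{thm:mf} about Selmer groups.

\subsection{Example 2: Two-variable L-functions}

As $f$ is non-ordinary at a split prime, it does not have complex multiplication by $K$. Its base change to $K$ is therefore cuspidal, and all four of its $p$-stabilisations have non-critical slope.

We use the $p$-adic $L$-functions of Loeffler \cite{loeffler14} in weight $2$ and of Williams \cite{williams17} in general, normalised using a common period. For $u, u' \in \{\alpha, \beta\}$ they give a distribution $\mu_{u,u'}$ on the ray class group modulo $p^\infty$, of order $(v_p(u), v_p(u'))$ with respect to the two inertia groups. If $\omega$ is a locally algebraic character with both Hodge--Tate weights in $[0, k-2]$, and with conductor exponents $c, c' \geq 1$, then
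\begin{equation}\label{eq:interp}
\mu_{u,u'}(\omega) = u^{-c} (u')^{-c'} L^{\mathrm{alg}}(\omega).
\end{equation}
Here $L^{\mathrm{alg}}(\omega)$ is independent of $u$ and $u'$, and is a non-zero multiple of the corresponding complex $L$-value. If $c$ or $c'$ is zero there are additional Euler factors. These do not vanish at the central twist, because $u$ and $u'$ have complex absolute value $p^{(k-1)/2}$.

Let $D = \Dcris(V_f^*)$. Choose eigenvectors $e_u$ with $\vp e_u = u^{-1}e_u$, such that $e_\alpha + e_\beta$ spans $\Fil^0 D = \dots = \Fil^{2-k} D$. This is possible by weak admissibility. Define $y \in \cH(G) \otimes D \otimes D$ by
\[ y(\chi) = \sum_{u,u'} \mu_{u,u'}(\kappa^{k/2-1}\chi) \, e_u \otimes e_{u'}. \]
For $\chi$ of finite order, $y(\chi) = 0$ if and only if $L(f/K, \chi^{-1}, k/2) = 0$.

Let $M$ be the matrix of Proposition \ref{prop:logmatrix} for $V_f^*$, with $\eta = 1$ and $j = k/2 - 1$. Factorisations of the following kind are due to Lei \cite{lei14} in weight $2$; see also \cite{BL21}.

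\begin{lemma}\label{lem:factor}
We have $y = (M(\gamma_\fp) \otimes M(\gamma_\fpb))\,z$ for a vector $z$ over $\Lambda(G)$.
\end{lemma}

\begin{proof}
Weights and conductors depend only on the restriction of a character to $H$. So we may treat the restrictions of $y$ to the cosets of $H$ separately, and regard each as a function of two variables $q_1, q_2$, the values of a character at $\gamma_\fp$ and $\gamma_\fpb$.

Call a point \emph{special} if it has the form $\kappa(\gamma)^i\zeta$, where $|i| \leq k/2 - 1$ and $\zeta$ has order $p^n > 1$. By \eqref{eq:conditions}, the matrix $M^{-1}$ has poles only at special points. They are simple, and the residues kill $\vp^{n+1}\Fil^0 D$.

Fix a special value of $q_1$. The image of $y$ in $(D/\vp^{n+1}\Fil^0 D) \otimes D$ has order less than $k-1$ in $q_2$. By \eqref{eq:interp} it vanishes at every special $q_2$, so it is zero. The same holds with the variables exchanged. Hence $z = (M(q_1)^{-1} \otimes M(q_2)^{-1})\,y$ is analytic.

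Let $|\cdot|_n$ be the supremum norm on the disc $|q - 1| \leq |\zeta_{p^n} - 1|$. It is multiplicative, so it extends to meromorphic functions.

If $\Xi$ is the matrix of an integral basis of the Wach module, then $\vp^{-n}\Xi(\pi)$ is $\Xi(\vp^n\pi)$ times a matrix of integral power series, by the integral form of (W1). So the $e_u$-coordinate of any element of $\vp^*\NN$ has order $v_p(u)$. The Mellin transform preserves orders, so the $e_u$-row of $M$ has norm $O(p^{n v_p(u)})$.

The determinant of $M$ has simple zeros exactly at the special points, so $|\det M|_n \asymp p^{n(k-1)}$. By Cramer's rule, the $e_u$-column of $M^{-1}$ has norm $O(p^{-n v_p(u)})$. Comparing with the orders of the $\mu_{u,u'}$, we see that $z$ is bounded.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:mf}]
By Lemma \ref{lem:factor}, Theorem \ref{thm:zeros} applies to $y$, with $N = 1$. Its second alternative is excluded by \eqref{eq:rohrlich}. So the zeros of $y$ lie on finitely many lines and points.

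Now restrict $y$ to a line. As in the proof of Proposition \ref{prop:matrix}, each factor $M(\gamma_v)$ becomes either a constant matrix or $M(\bar\gamma_v)$ times a matrix over the fraction field of the Iwasawa algebra. After clearing denominators, Theorem \ref{thm:zeros} applies again. It shows that the zeros of $y$ on the line form a finite or a cofinite set.
\end{proof}

\appendix

\section{Counting characters}

Let $G \cong \Zp^d$. Let $\mathfrak{B}$ be the Boolean algebra of subsets of $X(G)$ generated by the torsion cosets and the sets $\{c_v \equiv a \bmod N\}$ for $v \mid p$.

The characters with a given restriction to the inertia group at $v$ form a finite union of torsion cosets. For fixed $\chi_0$, we have $c_v(\chi_0\chi) = c_v(\chi)$ and $c_v(\chi^p) = c_v(\chi) - 1$ once $c_v(\chi)$ is large. Hence $\mathfrak{B}$ is stable under translations and under inverse image by $\chi \mapsto \chi^p$.

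\begin{proposition}\label{prop:count}
Let $A \in \mathfrak{B}$ be contained in a torsion coset $C$ of dimension $e$, and put $a_n = \#\{\chi \in A : \chi^{p^n} = 1\}$. For large $n$ in each residue class modulo $N$, the number $a_n$ is a polynomial in $p^n$ with rational coefficients, of degree at most $e$.
\end{proposition}

\begin{proof}
We use induction on $e$, the case $e = 0$ being clear. A thin subset of $C$ belonging to $\mathfrak{B}$ is a finite disjoint union of members of $\mathfrak{B}$, each contained in a coset of smaller dimension. So the assertion holds for such sets, with degree less than $e$.

Translation by a fixed character does not change $a_n$ for large $n$, so we may assume that $C = X(\cG)$. Let $A'$ be the inverse image of $A$ in $C$ under $\chi \mapsto \chi^{p^N}$. This map is surjective on $C$, with kernel of order $p^{Ne}$. So $A'$ has exactly $p^{Ne}a_n$ elements killed by $p^{n+N}$.

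Outside a thin set, membership of $A$ depends only on the $c_v \bmod N$. Outside a thin set, these residues are also unchanged by the $p^N$-th power map. Since inverse images of thin sets are thin, $A$ and $A'$ differ by thin members of $\mathfrak{B}$. For large $n$ in a fixed residue class we thus obtain
\[ a_{n+N} - p^{Ne}a_n = \sum_{0 \leq i < e} b_i p^{in} \]
with $b_i \in \QQ$. It follows that
\[ a_n = b\,p^{en} + \sum_{0 \leq i < e} \frac{b_i}{p^{iN} - p^{eN}}\,p^{in} \]
for some $b \in \QQ$.
\end{proof}

\end{document}
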